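\documentclass{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{goodsit}{Good Situation}
\newcommand{\eps}{\varepsilon}
\newcommand{\binstretching}{\textsc{Online Bin Stretching}}

\title{Approaching Stretching Factor 16/11 for the\\ Online Bin Stretching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \binstretching, items that are known to fit into $m$ unit bins must be packed online into $m$ bins of the smallest possible capacity. For large $m$, the best published algorithm needs capacity $139/93\approx1.4946$, and it has a long and intricate analysis.

We give a deterministic algorithm with stretching factor $16/11+\eps$, where $16/11\approx1.4545$, for every $\eps>0$ and all sufficiently large $m$. The algorithm maintains one inequality for each possible size of a future item or pair of items. The main observation is that Best Fit, applied to batches of equal items, preserves all of these inequalities at once, so no separate procedure for filling up bins is needed. The proof does not rely on computer search.
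\end{abstract}

\section{Introduction}

In the problem \binstretching, defined by Azar and Regev~\cite{AR}, items arrive one by one and each must be assigned at once to one of $m$ bins. The algorithm is promised that the whole input fits into $m$ bins of size $1$. Its \emph{stretching factor} is the largest bin load that it can produce on such an input. In scheduling terms, this is online makespan minimization with the optimum given in advance.

\paragraph*{Bounds for \binstretching}

For two bins the optimal factor is $4/3$~\cite{KKST}, and $4/3$ is a lower bound for every $m\ge2$~\cite{AR}. Stronger lower bounds for $3\le m\le8$ were found by computer search, by Gabay, Brauner and Kotov~\cite{GBK}, B\"ohm and Simon~\cite{BS}, and Lhomme et al.~\cite{LRCB}. Specialized algorithms are known in the same range~\cite{three,Lie}. Since the game trees grow very quickly with $m$, these methods do not reach the general case.

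For general $m$, the upper bound went from $13/8$~\cite{AR} through $11/7$~\cite{KK} and $26/17$~\cite{GKB} to $3/2$~\cite{twophase}. B\"ohm, Lieskovsk\'y, Schmitt, Sgall and van Stee~\cite{BLSSS} were the first to go below $3/2$, reaching $139/93$ for $m\ge60000$. Our result is the following; see also Table~\ref{tbl:UB}.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $m_0$ such that, for all $m\ge m_0$, some deterministic algorithm for \binstretching{} on $m$ bins has stretching factor at most $16/11+\delta$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}\toprule
Source & \cite{AR} & \cite{KK} & \cite{GKB} & \cite{twophase} & \cite{BLSSS} & Theorem~\ref{thm:main}\\ \midrule
Upper bound & $13/8$ & $11/7$ & $26/17$ & $3/2$ & $139/93$ & $16/11+\delta$\\
Decimal & 1.625 & 1.572 & 1.530 & 1.5 & 1.495 & 1.455\\
Values of $m$ & all & all & all & all & large & large\\ \bottomrule
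\end{tabular}
\caption{Upper bounds on the stretching factor. Decimals are rounded up.}\label{tbl:UB}
\end{table}

The theorem removes about a quarter of the gap between $4/3$ and $139/93$. It does not determine the optimal factor, and we have made no attempt to keep $m_0$ small.

\paragraph*{Invariants and Best Fit}

Every algorithm must keep enough bins available for the large items that can still come. The algorithm of~\cite{BLSSS} tracks three such \emph{threats}, and it relies on a multi-stage procedure to fill up partly used bins. We track a threat for every size. This larger family is easier to maintain. If Best Fit uses a bin with much more room than it needs, then no bin has an intermediate amount of room, so the inequality for the larger size follows from the one for the smaller size. What remains is to show that small items can be placed without violating the inequalities.

Several ingredients come from earlier work. Keeping bins empty and combining size and weight arguments go back to~\cite{GKB,twophase}, and the term \emph{good situation} is from~\cite{three}. Threat invariants, and the device of leaving one medium item alone in a bin to repair a parity problem, appear in~\cite{BLSSS}. Rounding sizes and reserving slots for equal items are standard, see for instance~\cite{LL,AH}.

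Section~\ref{sec:game} reduces the problem to finitely many item sizes. Section~\ref{sec:main} describes the main algorithm, which works on all but a constant number of the bins. Section~\ref{sec:small} proves that it never fails while it has an open bin. Section~\ref{sec:exact} uses the remaining bins to complete the proof.

\section{Bin stretching with finitely many sizes}\label{sec:game}

Fix $\eps\in(0,1/2)$. All asymptotic notation refers to $m\to\infty$ with $\eps$ fixed.

\begin{definition}\label{def:game}
In the \emph{rounded game}, the adversary presents items with sizes from a fixed set $\Sigma\subset(0,22]$ of $q=O(1)$ sizes, subject to two guarantees:
\begin{enumerate}
\item the items larger than $2$ fit into $m$ bins of size $22$;
\item the total size of all items is at most $(22-\eps)m$.
\end{enumerate}
The algorithm wins if it packs all items online into $m$ bins of size $32$.
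\end{definition}

It suffices to win this game for large $m$. Indeed, scale an input of \binstretching{} so that it fits into $m$ bins of size $22(1-\eps)^2$. Collect the items smaller than $\eps^2$, by Next Fit, in containers of size $\eps$, and treat each new container as an item. Round every other item up to a multiple of $\eps^3$. Apart from the last container, sizes grow by a factor of at most $1/(1-\eps)$, so both guarantees hold. The resulting stretching factor is $\frac{16}{11}(1-\eps)^{-2}$.

\subsection{Notation}

\paragraph{Items and batches.} An item is \emph{small} if its size is at most $4$, a \emph{block} if its size is in $(4,6]$, a \emph{half item} if its size is in $(10,12]$, and \emph{huge} if its size exceeds $16$.

To place a \emph{batch} of $k$ copies of an item $x$ in a bin, we put $x$ there and reserve $k-1$ slots of size $x$. The next items of size $x$ go into these slots, so each size has at most one unfinished batch. Until Section~\ref{sec:exact}, reserved slots count as items in all loads and weights.

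\paragraph{Weights.} We use three weight functions, which are zero where not specified. Let $\kappa_1$ be $1/2$ on $(8.5,13.5)$ and $1$ on $[13.5,22]$. Let $\kappa_2$ be $1$ on $(11,22]$. A bin of size $22$ has weight at most $1$ under each of them. The function $\beta$ is given below.
\[
\begin{array}{c|ccccccc}
x&(4,6]&(6,\frac{22}3]&(\frac{22}3,8.5]&(8.5,10]&(10,11]&(11,16]&(16,22]\\ \hline
\beta(x)&3&4&5&6&7&8&12\\
\frac34x-\beta(x)\text{ exceeds}&0&1/2&1/2&3/8&1/2&1/4&0
\end{array}
\]
A bin of size $22$ has $\beta$-weight at most $15$. To see this, note that $\frac34\cdot22=16.5$, so a larger weight would equal $16$. By the last row, such a bin has no item of weight $4$, $5$ or $7$, and at most one of weight $8$. Its weight is then $0$ or $2$ modulo $3$, a contradiction.

\section{The main algorithm}\label{sec:main}

We set aside $C$ \emph{auxiliary} bins, where $C$ is a large constant chosen in Section~\ref{sec:exact}. The main algorithm receives a subsequence of the input and packs it into the other $m-C$ bins.

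Each main bin is \emph{open} or \emph{closed}, and all are open at the start. Let $n$ and $c$ be the numbers of open and closed bins. The load of an open bin is called its \emph{level}, and it never exceeds $16$. The main algorithm runs as long as $n\ge1$.

\subsection{The invariant}

With all totals taken over the main bins, put
\begin{align*}
V&=(22-\eps/2)m-\text{total load},\\
B&=15m+C-\text{total $\beta$-weight},\\
K_j&=m+C-\text{total $\kappa_j$-weight}\qquad(j=1,2).
\end{align*}
There are only $O(1)$ reserved slots, and their number does not depend on $C$. So these counters stay positive for large $C$ and $m$. They never increase.

The algorithm is in one of three \emph{modes}, A, B or C. For $Z\in(16,32]$ let
\[
D(Z)=\max\Bigl(0,\Bigl\lceil\min\Bigl(\frac{V-16n}{Z-16},\ \frac{B-12n}{6}\Bigr)\Bigr\rceil\Bigr)
\]
in mode A, and let $D(Z)=0$ in the other modes. Put
\[
(\alpha_1,\rho_1)=(19,\tfrac12),\qquad(\alpha_2,\rho_2)=(17,2),\qquad\lambda_j=\alpha_j-Z/2,
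\]
\[
f_0(Z)=\frac{2V}{Z}-n,\qquad f_j(Z)=\frac{V+\lambda_j\bigl(K_j+\rho_jD(Z)\bigr)}{\alpha_j}-n\quad(j=1,2).
\]
Note that $\lambda_1\ge3$ and $\lambda_2\ge1$. The \emph{demand} for free space $Z$ is
\[
f(Z)=\begin{cases}
V/Z&16<Z\le22,\\
f_0(Z)&22<Z\le25.5,\\
\min(f_0(Z),f_2(Z))&25.5<Z<27,\\
\min(f_0(Z),f_1(Z),f_2(Z))&27\le Z\le32.
\end{cases}
\]
Let $N(Z)$ be the number of open bins with free space at least $Z$. The algorithm maintains
\begin{equation}\label{eq:inv}
N(Z)\ge\min(n,f(Z))\qquad\text{for all }Z\in(16,32].
\end{equation}
This holds at the start, when all bins are empty.

The demands have the following meaning. At most $V/Z$ items of size $Z$ can still come. At most $2V/Z$ items of size $Z/2$ can come, and the open bins hold $n+N(Z)$ of them. The terms $f_1$ and $f_2$ also use the bound on the number of large items, and $D$ is a reserve for triples that must be packed in mode A.

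The function $f$ is non-increasing on $(16,22]$ and on $(22,32]$. Since $f_0(Z)\le V/Z$ whenever $V/Z\le n$, the right-hand side of \eqref{eq:inv} is non-increasing on all of $(16,32]$.

The algorithm starts in mode A. It moves from A to B as soon as $B\le12n$, and from A or B to C as soon as $f(32)\le0$. It never moves back, and a change of mode cannot increase $f$. In modes A and B we have $f(32)>0$. Hence $V>16n$, and by \eqref{eq:inv} some open bin is empty.

\subsection{Closing bins}

The following items \emph{close} a bin, unless a slot is reserved for them: in mode A the items larger than $6$, in mode B the items larger than $4$, and in mode C all items. The \emph{full batch} of such an item $x$ consists of
\begin{itemize}
\item $\lfloor25.5/x\rfloor$ copies if $x\le8.5$;
\item three copies in mode A, and two copies otherwise, if $8.5<x\le10$;
\item two copies if $10<x\le16$, and one copy if $x$ is huge.
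\end{itemize}
If the full batch fits into no open bin, we \emph{shorten} it to the largest number of copies that fits into one. The batch is placed by Best Fit, that is, into the fullest open bin where it fits, and this bin is closed. Shortening happens only in mode C, because otherwise an empty bin exists. Every batch in modes A and B has $\beta$-weight at least $12$.

\paragraph{The initial stage.} There is one exception. The \emph{initial stage} lasts until $V\le20n$ or until an item from $(2,6]$ reaches the main algorithm. During this stage half items are packed in \emph{mixed pairs}: a half item closes the fullest open bin and reserves a slot for the next half item, whatever its size. Until that item comes, the bin is \emph{waiting} and receives nothing else, and the slot counts as a half item of the least size in $\Sigma$. Lemma~\ref{lem:initial} shows that all levels are at most $8$ during this stage. So the pair always fits, and its placement agrees with Best Fit. We regard a mixed pair as a full batch.

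\begin{lemma}\label{lem:close}
Closing a bin is always possible and preserves \eqref{eq:inv}. After a shortened batch, $f(32)\le0$. A full batch does not increase $f(Z)$ for any $Z$.
\end{lemma}

\begin{proof}
For $16<Z\le22$, \eqref{eq:inv} gives $N(Z)>0$. So every batch of size at most $22$ fits somewhere, and in particular one copy fits. Let $Z_0$ be the size of the batch and $r$ the free space of the chosen bin before the step. We first prove three claims.

\emph{(a) A full batch does not increase $f$.} Its size exceeds $16$, so $f_0$ does not increase. In mode A it also has $\beta$-weight at least $12$, so $D$ does not increase. It remains to check that $V+\lambda_jK_j$ drops by at least $\alpha_j$. For $x\le8.5$ the batch has at least three copies, so $Z_0>\frac34\cdot25.5>19$. Two or three items larger than $8.5$ have size more than $17$ and $\kappa_1$-weight at least $1$. A huge item has $\kappa_1=\kappa_2=1$. With $\lambda_1\ge3$ and $\lambda_2\ge1$, the check succeeds in each case.

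\emph{(b) After a shortened batch, $f(Z)\le0$ or $f(Z)$ has not increased, for every $Z$.} Let the batch have $k$ copies of $x$ and put $Z^*=(k+1)x$. Then $N(Z^*)=0$, so $Z^*>22$ and $f(Z^*)\le0$. Let $Z\le Z^*$. As $Z_0\ge Z/2$, the term $f_0(Z)$ does not increase. A term $f_j(Z)$ with $j\ge1$ is used only if $Z^*>25.5$. In that case the batch is a single item $x\ge Z/2$ with $\kappa_j(x)=1$, and $V+\lambda_jK_j$ drops by at least $Z/2+\lambda_j=\alpha_j$. So $f(Z)$ does not increase. In particular $f(Z^*)\le0$ still holds, and therefore $f(Z)\le0$ for all $Z\ge Z^*$.

\emph{(c) If $Z\le Z_0$, then $f(Z)$ drops by at least $1$.} This is clear for $V/Z$ and $f_0$. If $f_j(Z)$ is used, then $Z_0>25.5$, which leaves two possibilities.
\begin{itemize}
\item The batch is a pair of items of size at least $Z/2$. Then $K_j$ drops by $2$.
\item The batch is a triple of items from $(8.5,10]$ in mode A. Then $V-16n$ drops by at least $Z-16$ and $B-12n$ drops by $6$, so $D(Z)\ge1$ drops by at least $1$. Also $K_1$ drops by $3/2$. Thus $K_j+\rho_jD(Z)$ drops by at least $2$.
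\end{itemize}
Either way the numerator of $f_j$ drops by at least $Z+2\lambda_j=2\alpha_j$, while $n$ drops by $1$. This proves (c).

We now verify \eqref{eq:inv} after the step. If $Z\le Z_0$, both $N(Z)$ and $n$ drop by $1$, and (c) applies. If $Z>r$, then $N(Z)$ is unchanged and was less than $n$, so (a) or (b) applies. Finally, let $Z_0<Z\le r$. By the choice of Best Fit, no open bin has free space in $[Z_0,Z)$. If $Z_0\le16$, this means $N(Z)=n$. Otherwise $N(Z)=N(Z_0)$, and the inequality for $Z$ follows from the one for $Z_0$ by monotonicity.
\end{proof}

\begin{goodsit}\label{gs:C}
Once in mode C, the algorithm never runs out of open bins.
\end{goodsit}

\begin{proof}
By Lemma~\ref{lem:close}, $f(32)\le0$ remains true. Each of $f_0,f_1,f_2$ is a positive number minus $n$, so $n>0$.
\end{proof}

\begin{goodsit}\label{gs:B}
Once in mode B, the algorithm never runs out of open bins.
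\end{goodsit}

\begin{proof}
Every batch in mode B has $\beta$-weight at least $12$. So $0<B\le12n$ holds until mode C is entered.
\end{proof}

\subsection{Items that do not close a bin}

A placement into an open bin is \emph{safe} if the new level is at most $16$ and \eqref{eq:inv} holds afterwards. Placing an item into a closed bin cannot violate \eqref{eq:inv}. An open bin is \emph{weak} if its level lies in $(4,6]$. The rules below never use a waiting bin.

In mode A, a block goes into a closed bin if it fits into one. Otherwise it goes into any open bin where it is safe.

In modes A and B, a small item without a reserved slot follows the first applicable rule:
\begin{enumerate}
\item[S1.] Put it into a closed bin whose load stays at most $26$.
\item[S2.] Put it safely into a weak bin.
\item[S3.] Put safely into an empty bin the least number of copies with total size more than $2$.
\item[S4.] Put it into a closed bin where it fits.
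\item[S5.] Put it into the least loaded nonempty open bin where it is safe.
\end{enumerate}
An \emph{overflow} is a moment when none of S1--S3 applies.

The batch in S3 has size at most $4$, so any block fits on top of it without exceeding level $10$. Every nonempty open bin has level more than $2$. Rule S1 leaves room for a block in closed bins.

\section{Small items and blocks always fit}\label{sec:small}

Throughout this section the mode is A or B.

\subsection{Tight levels}

Consider a moment when every closed bin, except possibly a waiting one, has load at least $22+\eta$, where $\eta\ge0$. Let $v$ be the average level of the open bins, and put
\[
\sigma=22-V/n,\qquad\gamma=c/n.
\]
We have $\sigma<6$, because $V>16n$. The definition of $V$ gives $\sigma n\ge vn+\eta c+\eps m/3$ for large $m$. Therefore $n\ge\eps m/18$ and
\begin{equation}\label{eq:vol}
\sigma\ge v+\eta\gamma+\eps/3 .
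\end{equation}
An error of $O(1)$ bins is thus an error of $o(1)$ in any fraction of the open bins. We omit these $o(1)$ terms below. Every contradiction we reach has a fixed positive margin.

Let $\mu(L)$ be the fraction of open bins with level greater than $L$. Call a level $L\in[0,16)$ \emph{tight} if $N(32-L)<f(32-L)+1$. Suppose that adding size $x$ to a bin of level $w$ violates \eqref{eq:inv}. Since $f$ does not increase in such a step, some $L\in[w,w+x)$ is tight.

We have $K_j\le n+c+O(1)$. So a tight level satisfies
\begin{equation}\label{eq:tight}
1-\mu(L)\le\frac{6-\sigma+L/2+\lambda_j\gamma+\rho_j\lambda_jD/n}{\alpha_j},\qquad\lambda_j=\alpha_j-16+\frac L2,
\end{equation}
with $D=D(32-L)$, for $j=1$ if $L\le5$ and for $j=2$ if $L<6.5$. Using also $D/n\le(6-\sigma)/(16-L)$, we get the following bounds for a tight $L$:
\begin{align*}
L\ge10:&\quad\mu(L)\ge h(L), & h(L)&=\frac{\sigma+10-L}{32-L},\\
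L<10:&\quad\mu(L)\ge g_0(L), & g_0(L)&=\frac{20-2L+2\sigma}{32-L},\\
L<6.5:&\quad\mu(L)\ge g_2(L)-0.25\gamma, & g_2(L)&=1-\frac1{17}\Bigl(\frac L2+\frac{18(6-\sigma)}{16-L}\Bigr),\\
L\le5:&\quad\mu(L)\ge g_1(L)-0.3\gamma, & g_1(L)&=1-\frac1{19}\Bigl(\frac L2+\Bigl(1+\frac{6+L}{4(16-L)}\Bigr)(6-\sigma)\Bigr).
\end{align*}
All four functions are decreasing and concave in $L$, and affine in $\sigma$.

Suppose that a placement of size $x\le6$ into an empty bin is unsafe. Then some $L_0<x$ is tight. We write
\[
p=\max(2,L_0),\qquad u=\mu(L_0).
\]
The bins counted by $u$ have level at least $p$, and the bounds above hold for $u$ with $p$ in place of $L$. At an overflow, $p\le4$ and \eqref{eq:vol} holds with $\eta=0$.

\begin{lemma}\label{lem:initial}
During the initial stage, all levels are at most $8$.
\end{lemma}

\begin{proof}
In this stage only items of size at most $2$ are added to open bins that stay open. A level above $8$ could therefore arise only from S5, at an overflow where all bins of level at most $6$ are unsafe. Take the fullest such bin, which may be empty. It yields a tight $L<8$ such that all bins above level $L$ are above level $6$. Hence
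\[
\sigma\ge2g_0(4)+4g_0(8)=\frac{6+\sigma}7+\frac{2+\sigma}3 .
\]
This gives $\sigma\ge32/11$, whereas $V>20n$ means $\sigma<2$.
\end{proof}

\subsection{The effect of an overflow}

Call an open bin \emph{solid} if it is nonempty and not weak, and let $P$ be the fraction of solid bins. A solid bin is above level $6$, or it will be as soon as it receives a block.

\begin{lemma}\label{lem:overflow}
At every overflow, and at all times after the first one,
\[
P+\gamma\ge\tfrac23\qquad\text{or}\qquad\mu(6.5)+\gamma\ge\tfrac35 .
\]
\end{lemma}

\begin{proof}
The number of bins that are closed or above level $6.5$ never decreases. The number of bins that are closed or solid decreases only by S5, and then by one. As $n$ never increases, it suffices to prove the claim at an overflow.

\emph{Case 1: there is no weak bin.} Then $P\ge u$ and $\sigma\ge pu$. At $\sigma=2p/3$, a direct calculation gives
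\[
19\Bigl(g_1(p)-\frac23\Bigr)=\frac{11(p-2)}{6(16-p)}\ge0 .
\]
The slope of $g_1(p)$ in $\sigma$ is less than $1/15$. So if $u=\frac23-\delta$ with $\delta>0$, then $\delta\le\frac4{15}\delta+0.3\gamma$. Hence $\delta\le\gamma$, as required.

In the other cases, apply the failure of S2 to the fullest weak bin. It yields a tight $L<10$ such that all bins above level $L$ are above level $\tau=\max(6,L)$. Put $b=\mu(L)$.

\emph{Case 2: $\tau\ge6.5$.} We have $\sigma\ge2u+(\tau-2)b$ and $u\ge g_0(4)=(6+\sigma)/14$. Therefore $\sigma\ge1+\frac76(\tau-2)b$. Substituting this into $b\ge g_0(\tau)$ gives $\frac{10}3(11-\tau)b\ge2(11-\tau)$, that is, $b\ge3/5$.

\emph{Case 3: $\tau<6.5$.} Suppose that $P+\gamma<2/3$. Put $\delta=\frac23-b$ and $t=6-\sigma$. Since $b\le P$, we have $\delta>\gamma$ and $P-b<\delta-\gamma$. From $b\ge g_2(\tau)-0.25\delta$ we obtain
\[
t\ge t^*+6.7\delta,\qquad\text{where }t^*=\frac{16-\tau}{18}\Bigl(\frac{17}3-\frac\tau2\Bigr).
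\]
Bins with level in $(2,4]$ are solid, so they form a fraction of at most $P-b$. Hence
\[
\sigma\ge4u-2(P-b)+(\tau-4)b .
\]
Insert $u\ge g_1(4)-0.3\gamma=\frac{17}{19}-\frac{29}{456}t-0.3\gamma$. This gives
\[
\frac{85}{114}\,t\le\frac{46}{19}-\frac23(\tau-4)+4.5\delta .
\]
Since $\frac{85}{114}\cdot6.7>4.5$, we conclude that
\[
\frac{85}{114}\,t^*+\frac23(\tau-4)\le\frac{46}{19}<2.422 .
\]
The left-hand side exceeds $2.437$ at $\tau=6$. It increases on $[6,6.5]$, where $dt^*/d\tau>-1/2$. This is a contradiction.
\end{proof}

\subsection{Some rule always applies}

\begin{lemma}\label{lem:stuck}
Every small item in mode A or B, and every block in mode A, is placed by the rules.
\end{lemma}

\begin{proof}
Suppose that an item is not placed. It fits into no closed bin other than a waiting one, so \eqref{eq:vol} holds with $\eta=4$. Empty bins are unsafe, which gives $p<6$ and $u$ as above.

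Among the tight levels below $10$, choose $L$ with the least $\mu(L)$, and put $G=\mu(L)$. We have $G\ge g_0(10)>0$. Let $\ell$ be the least level of a bin above $L$, or $10$ if that is smaller. If $\ell<10$, the bin at level $\ell$ is unsafe, so some $L'\in[\ell,\ell+6)$ is tight. As $\mu(L')<G$, we must have $L'\ge10$, and so $\ell>4$. In this case put $A=\mu(L')$; then $A\ge h(L')$.

\medskip
\emph{Case 1: $\ell\ge6.5$.} Counting the load in horizontal layers gives
\[
v\ge pu+(\ell-p)G+(L'-\ell)A,
\]
where the last term is absent if $\ell=10$. We keep that term for $\ell\le8.5$ and drop it otherwise. By \eqref{eq:vol}, $\sigma\ge F+\eps/3$, where
\[
F=p\,g_2(p)+(\ell-p)\,g_0(\ell)+(L'-\ell)\,h(L')
\]
and the same convention applies to the last term. Also $\sigma\ge p\,g_0(p)\ge1$. It thus suffices to show $F\ge\sigma$ for $1\le\sigma\le6$.

The function $F$ is affine in $\sigma$ and concave in $p\in[2,6]$. It is concave in $L'$, so we may take $L'=10$ or $L'=\ell+6$. For either choice it is concave in $\ell$. Hence only the endpoints need checking. The following table gives their values, minimized over $L'$ and rounded down.
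\[
\begin{array}{cc|cc|cc}
&&\multicolumn{2}{c|}{\text{last term kept}}&\multicolumn{2}{c}{\text{last term dropped}}\\
\sigma&p&\ell=6.5&\ell=8.5&\ell=8.5&\ell=10\\ \hline
1&2&2.25&1.30&2.50&1.85\\
1&6&1.47&1.09&2.29&2.12\\
6&2&6.18&6.44&6.03&6.24\\
6&6&6.26&6.94&6.53&7.12
\end{array}
\]
Every entry exceeds $\sigma$, a contradiction.

\medskip
In the remaining cases $4<\ell<6.5$. Let $j=1$ if $\ell\le5$, and $j=2$ otherwise.

\medskip
\emph{Case 2: an overflow has occurred, possibly at the current item.} Put $(\tau,\theta)=(\max(6,\ell),\frac23)$ if the first alternative of Lemma~\ref{lem:overflow} holds, and $(\tau,\theta)=(6.5,\frac35)$ otherwise. Counting in layers,
\[
v\ge\ell G+(\tau-\ell)(\theta-\gamma)+(L'-\tau)A .
\]
In the first alternative, a solid bin of level at most $4$ is not counted in $G$, and its level is at least $2\ge6-\ell$. We have $G\ge g_j(\ell)-0.3\gamma$ and $0.3\ell+\tau-\ell<4$. So \eqref{eq:vol} gives $\sigma\ge F+\eps/3$, where now
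\[
F=\ell\,g_j(\ell)+(\tau-\ell)\theta+(L'-\tau)\,h(L'),\qquad10\le L'\le\tau+6 .
\]
Again $F$ is affine in $\sigma$, so it suffices to show $F\ge\sigma$ at $\sigma=0$ and $\sigma=6$.

At $\sigma=0$ the first term is at least $0.9$ and the last is at least $-0.77$, so $F>0$. At $\sigma=6$ the last term is concave in $L'$, and comparing the endpoints shows that it is least at $L'=10$. Thus
\[
F\ge\ell\Bigl(1-\frac{\ell}{2\alpha_j}\Bigr)+(\tau-\ell)\theta+\frac3{11}(10-\tau).
\]
This bound is concave in $\ell$ on each of $[4,5]$, $[5,6]$ and $[6,6.5]$. Its values at the endpoints, rounded down, are:
\[
\begin{array}{c|ccccc}
(\ell,\alpha_j)&(4,19)&(5,19)&(5,17)&(6,17)&(6.5,17)\\ \hline
\theta=2/3&6.003&6.099&6.022&6.032&6.211\\
\theta=3/5&6.033&6.196&6.119&6.195&6.211
\end{array}
\]
All exceed $6$, a contradiction.

\medskip
\emph{Case 3: no overflow has occurred.} Then the item is a block and the mode is A. We show that there are so many blocks that the algorithm should have entered mode B.

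So far, small items have entered open bins only by S2 and S3. Hence an open bin without a block has level at most $4$, and one with a single block has level at most $10$. The open bins therefore contain at least $(G+A)n$ blocks.

Next, every closed bin that is not waiting has $\beta$-weight at least $15$. This is clear if it contains a block, since its batch has weight at least $12$. Suppose that it contains none. Its load exceeds $26$, so it received nothing by S1. Its level before closing was at most $4$, so its batch has size more than $22$. In mode A, such a batch is one of the following:
\begin{itemize}
\item four items larger than $6$;
\item three items larger than $22/3$;
\item two items larger than $10$, one of which is larger than $11$.
\end{itemize}
Each has weight at least $15$.

Put $d=1-G-A$. The two observations give $B-12n\le3dn+O(1)$. As the mode is A, we get $d\ge0$ and $D/n\le d/2$.

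Write $\xi=L'-\ell\in[3.5,6]$, $\alpha=\alpha_j$, $\rho=\rho_j$ and $\lambda=\alpha-16+\ell/2$. By \eqref{eq:vol},
\[
\sigma\ge\ell(1-A-d)+\xi A+4\gamma .
\]
Substitute this into $A\ge h(L')$, and into \eqref{eq:tight} with $L$ raised to $\ell$. We obtain
\begin{align*}
(32-2\xi)A&\ge10-\xi-\ell d+4\gamma,\\
(\alpha-\ell+\xi)A+(\alpha-\ell-\rho\lambda/2)\,d&\le6-\ell/2+(\lambda-4)\gamma .
\end{align*}
With $\chi=(\alpha-\ell+\xi)/(32-2\xi)$, eliminating $A$ yields
\[
\chi(10-\xi)+(\alpha-\ell-\rho\lambda/2-\ell\chi)\,d+(4\chi+4-\lambda)\gamma\le6-\ell/2 .
\]
Here $14/25\le\chi\le(\alpha-\ell+6)/20$ and $\lambda\le5.5$, so the coefficient of $\gamma$ is positive. The coefficient of $d$ is at least $14-1.375-5>0$ for $j=1$, and at least $10.5-4.25-5.37>0$ for $j=2$.

The logarithmic derivative of $\chi(10-\xi)$ with respect to $\xi$ is
\[
\frac1{\alpha-\ell+\xi}-\frac6{(16-\xi)(10-\xi)}\le\frac1{14}-\frac6{12.5\cdot6.5}<0 .
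\]
So $\chi(10-\xi)$ is least at $\xi=6$, and we conclude that $(\alpha-\ell+6)/5\le6-\ell/2$. This is equivalent to $\alpha+\frac32\ell\le24$. But $\alpha+\frac32\ell\ge25$ for $j=1$, and $\alpha+\frac32\ell\ge24.5$ for $j=2$, a contradiction.
\end{proof}

\section{Packing into exactly $m$ bins}\label{sec:exact}

By Lemmas~\ref{lem:close} and~\ref{lem:stuck}, the main algorithm places every item as long as $n\ge1$. By Good Situations~\ref{gs:C} and~\ref{gs:B}, it can reach $n=0$ only in mode A. At that point a weight argument almost shows that the input is over. However, it is off by a constant, because of the unfinished batches and the auxiliary bins. This loss cannot be ignored, since the input may consist almost entirely of huge items. We now use the auxiliary bins to remove it.

\subsection{The auxiliary bins}

Choose constants $q\ll k_1\ll k_2\ll k_3\ll k_4\ll C$, each sufficiently large in terms of the earlier ones. While $n\ge1$, the following items go to auxiliary bins, and all other items go to the main algorithm. Different rules use different bins.
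\begin{enumerate}
\item[X1.] The first $k_1$ items from $(16,20]$ are \emph{parked}. So are the first $k_1$ half items that do not belong to mixed pairs; these arrive after the initial stage. The $i$-th parked items of the two kinds share a bin.
\item[X2.] The first item from $(8,10]$ is put alone into the \emph{spare} bin. The next $3k_2$ such items are packed three per bin.
\item[X3.] The first $k_3$ items from $(2,6]$ and the first $k_3$ items from $(6,8]$ each get a bin of their own. We call these bins \emph{light}.
\item[X4.] The first $2k_4$ items from $(12,16]$ are packed two per bin.
\end{enumerate}

If $n$ reaches $0$, the \emph{final phase} begins. We cancel all reservations, so loads and weights now refer to actual items. A waiting main bin, and a bin of X4 with a single item, are \emph{pending}. A pending bin stops being pending when it gets a second item larger than $10$.

In the final phase, an item of size at most $10$ goes into a main bin that is not pending and has load at most $22$. Such a bin exists because $(22-\eps)m<22(m-C-1)$.

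An item $x\in(10,16]$ goes into the first available choice among:
\begin{enumerate}
\item a pending bin where it fits;
\item if $x\le12$, a light bin that still has only one item, which becomes pending;
\item an empty auxiliary bin, which becomes pending;
\item any bin where it fits.
\end{enumerate}
A huge item $x$ goes into the first available choice among:
\begin{enumerate}
\item if $x\le20$, a bin that holds only a parked half item;
\item an auxiliary bin that holds only one item, of size at most $10$;
\item an empty auxiliary bin;
\item any bin where it fits.
\end{enumerate}

By Lemma~\ref{lem:initial}, a pending bin has load at most $20$, so it accepts any half item. A pending bin with an item from $(12,16]$ holds nothing else, so it accepts any item of size at most $16$. Thus at most one bin is pending with a half item, and at most one with an item from $(12,16]$.

\subsection{Correctness}

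\begin{lemma}\label{lem:final}
Every item of the final phase is placed.
\end{lemma}

\begin{proof}
Suppose that an item $x$ fits nowhere. Then $x>10$ and no auxiliary bin is empty. Consider the following weight functions.
\[
\begin{array}{c|ccccccc}
&(2,6]&(6,8]&(8,10]&(10,12]&(12,16]&(16,20]&(20,22]\\ \hline
w_1&0&1/3&1/3&1/2&2/3&1&1\\
w_2&0&0&1/2&1/2&1/2&1&1\\
w_3&1/10&1/10&1/10&1/2&1/2&1/2&1
\end{array}
\]
They vanish on $(0,2]$, and each gives every bin of size $22$ weight at most $1$. Summing over our $m$ bins $b$, we get
\begin{equation}\label{eq:surplus}
\sum_b\bigl(w_i(b)-1\bigr)+w_i(x)\le0\qquad(i=1,2,3).
\end{equation}
We call $w_i(b)-1$ the \emph{surplus} of $b$. All main bins were closed in mode A, so all but at most $q+1$ of them have $w_1\ge1$. Each case below assumes that the earlier ones do not apply.

\medskip
\emph{Case 1: at least $k_4$ auxiliary bins have an item from $(12,16]$ as their first item.} All but one of them have $w_1$-surplus at least $1/6$. A bin of negative surplus is one of the $q+1$ exceptional main bins, a bin of X1--X3, or a pending bin. Since $k_4\gg k_3$, this contradicts \eqref{eq:surplus}.

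From now on, no item from $(12,16]$ has reached the main algorithm. Since $C\gg k_4$, some empty auxiliary bin was taken in the final phase by a half item or a huge item. By then, every light bin had received a second item. So each light bin is pending, or holds a huge item, or holds two items larger than $10$.

\medskip
\emph{Case 2: there are $k_3$ light bins with an item from $(6,8]$.} All but one of them have $w_1$-surplus at least $1/3$. A bin of negative surplus is an exceptional main bin, a bin of X1 or X2, or a pending bin. Since $k_3\gg k_2$, this contradicts \eqref{eq:surplus}.

From now on, no item from $(6,8]$ has reached the main algorithm. So every finished batch that closed a main bin has $w_2\ge1$.

\medskip
\emph{Case 3: all $k_2$ triples of X2 are complete.} Each has $w_2$-surplus at least $1/2$, and only $O(q+k_1)$ bins have negative surplus. This contradicts \eqref{eq:surplus}.

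From now on, main bins were closed only by half items and huge items.

\medskip
\emph{Case 4: some parked half item has no item from $(16,20]$ in its bin.} Then no item from $(16,20]$ has reached the main algorithm. So every closing batch had size more than $20$, and $V-20n$ never increased. It is positive when $n=0$, so it was always positive. Yet the initial stage has ended, because a half item was parked. Therefore an item from $(2,6]$ reached the main algorithm, and there are $k_3$ light bins with such items.

The parked half item was alone in its bin as long as an empty auxiliary bin existed. So in the final phase no item from $(16,20]$ took an empty bin or became the second item of a light bin. Hence all but one of these $k_3$ light bins have $w_3$-surplus at least $1/10$, and only $O(q+k_1+k_2)$ bins have negative $w_3$-surplus. This contradicts \eqref{eq:surplus}.

\medskip
\emph{Case 5: there are $k_1$ parked half items.} Each shares its bin with a huge item, which gives $w_2$-surplus at least $1/2$. Only $O(q)$ bins have negative surplus. This contradicts \eqref{eq:surplus}.

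\medskip
\emph{Case 6: none of the above.} Now main bins were closed only by huge items and mixed pairs. No bin holds just one item from $(8,10]$, since $x$ would fit there. So every bin that is not pending has $w_2\ge1$, and a pending bin has $w_2\ge1/2$. If $x\le12$, no bin is pending, and \eqref{eq:surplus} fails for $w_2$. So $x>12$. If $x\le16$, no bin is pending with an item from $(12,16]$.

Suppose first that there is no spare bin. Then X2 was never used, and every bin that is not pending also has $w_1\ge1$. The pending bins lack at most $1/2<w_1(x)$ if $x\le16$, and at most $1/2+1/3<w_1(x)$ if $x>16$. This contradicts \eqref{eq:surplus}.

Suppose finally that the spare bin exists. Inequality \eqref{eq:surplus} for $w_2$ can hold only if no bin has positive surplus and some bin $b$ is pending with a half item. So the spare bin has no huge item. Its second item is some $y\in(10,16]$, placed by the fourth choice after the empty bins had run out. Until then the spare bin was available to huge items, so no huge item took an empty bin in the final phase.

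Hence a half item took an empty bin. At that moment no bin was pending and every light bin had two items or more. Every bin that became pending from then on was previously empty, so $b$ holds only its half item. Moreover, $b$ was already pending when $y$ arrived, as no bin becomes pending after the empty bins run out. So $y$ would have been placed by the first choice, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:close}, \ref{lem:initial} and~\ref{lem:stuck}, together with rules X1--X4, every item is placed while $n\ge1$. By Lemma~\ref{lem:final}, every later item is placed as well. No load exceeds $32$, so the algorithm wins the rounded game for all large $m$. It remains to choose $\eps$ with $\frac{16}{11}(1-\eps)^{-2}\le\frac{16}{11}+\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} S. Albers and M. Hellwig. Online makespan minimization with parallel schedules. arXiv:1304.5625, 2013.
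\bibitem{AR} Y. Azar and O. Regev. On-line bin-stretching. \emph{Theoretical Computer Science}, 268(1):17--41, 2001.
\bibitem{BLSSS} M. B\"ohm, M. Lieskovsk\'y, S. Schmitt, J. Sgall and R. van Stee. Improved online load balancing with known makespan. In \emph{APPROX/RANDOM 2024}, LIPIcs 317, 10:1--10:21. Full version arXiv:2407.08376.
\bibitem{twophase} M. B\"ohm, J. Sgall, R. van Stee and P. Vesel\'y. A two-phase algorithm for bin stretching with stretching factor 1.5. \emph{Journal of Combinatorial Optimization}, 34:810--828, 2017.
\bibitem{three} M. B\"ohm, J. Sgall, R. van Stee and P. Vesel\'y. Online bin stretching with three bins. \emph{Journal of Scheduling}, 20, 2017.
\bibitem{BS} M. B\"ohm and B. Simon. Discovering and certifying lower bounds for the online bin stretching problem. arXiv:2001.01125, 2020.
\bibitem{GBK} M. Gabay, N. Brauner and V. Kotov. Improved lower bounds for the online bin stretching problem. \emph{4OR}, 15:183--199, 2017.
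\bibitem{GKB} M. Gabay, V. Kotov and N. Brauner. Online bin stretching with bunch techniques. \emph{Theoretical Computer Science}, 602, 2015.
\bibitem{KK} H. Kellerer and V. Kotov. An efficient algorithm for bin stretching. \emph{Operations Research Letters}, 41, 2013.
\bibitem{KKST} H. Kellerer, V. Kotov, M. G. Speranza and Z. Tuza. Semi on-line algorithms for the partition problem. \emph{Operations Research Letters}, 21(5):235--242, 1997.
\bibitem{LL} C. C. Lee and D. T. Lee. A simple on-line bin-packing algorithm. \emph{Journal of the ACM}, 32(3):562--572, 1985.
\bibitem{LRCB} A. Lhomme, O. Romane, N. Catusse and N. Brauner. Online bin stretching lower bounds: Improved search of computational proofs. arXiv:2207.04931, 2022.
\bibitem{Lie} M. Lieskovsk\'y. Better algorithms for online bin stretching via computer search. arXiv:2201.12393, 2022.
\end{thebibliography}

\end{document}
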